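\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Step}[1]{\medskip\noindent{\it Step #1.}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Herm}[2]{\mathcal{H}^{#1}(#2)}
\newcommand{\Hyp}{\mathbb{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title[The Exact Octagon of Witt Groups]{A Short Proof of the Exactness of the
Octagon of Witt Groups Over Semilocal Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

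\begin{abstract}
First proved that a certain $8$-periodic complex of Witt groups, attached to an
Azumaya algebra with involution over a semilocal ring, is exact. We give a short
and elementary proof. Exactness at all eight terms is deduced from one statement
about idempotents in an algebra with involution, which is proved by a minimality
argument and Nakayama's Lemma. Neither the type of the involution nor the Brauer
class of the algebra plays a role. The proof applies to every module-finite
algebra whose fibers at the maximal ideals of the base are semisimple.
\end{abstract}

\maketitle

\section*{Introduction}

When an algebra with involution $A$ is a twisted quadratic extension of a
subalgebra $B$, hermitian forms can be carried from $B$ to $A$ by extending
scalars, and from $A$ to $B$ by taking a component. In good cases, the Witt
classes killed by one of these operations are exactly those produced by the
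other. First \cite{First} proved this for Azumaya algebras with involution over
semilocal rings. His theorem is a main tool in the work of Bayer-Fluckiger, First
and Parimala \cite{BFP} on the Grothendieck--Serre conjecture. The purpose of the
present paper is to give it a short proof.

\subsection*{The Main Result}

Fix a commutative semilocal ring $R$ in which $2$ is a unit, an $R$-algebra with
involution $(A,\sigma)$, and a central $\veps\in A$ with $\veps^\sigma\veps=1$.
Suppose that $\lambda$ and $\mu$ are anticommuting skew-symmetric units of $A$
and that $\lambda^2$ is central. The centralizer $B$ of $\lambda$ carries the
involutions $\tau_1:b\mapsto b^\sigma$ and $\tau_2:b\mapsto\mu^{-1}b^\sigma\mu$.
The operations above, whose definitions are recalled in \ref{subsec:octagon},
give a diagram of Witt groups
\begin{equation}\label{EQ:octagon}
\xymatrix{
W_\veps(A,\sigma) \ar[r]^{\pi_1} &
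W_\veps(B,\tau_1) \ar[r]^{\rho_1} &
W_{-\veps}(A,\sigma) \ar[r]^{\pi_2} &
W_{\veps}(B,\tau_2) \ar[d]^{\rho_2}\\
W_{-\veps}(B,\tau_2) \ar[u]^{\rho_2} &
W_{\veps}(A,\sigma) \ar[l]^{\pi_2} &
W_{-\veps}(B,\tau_1) \ar[l]^{\rho_1} &
W_{-\veps}(A,\sigma). \ar[l]^{\pi_1}
}
\end{equation}
We prove (Theorem~\ref{TH:main}) that \emph{this octagon is exact whenever $A$ is
finitely generated as an $R$-module and $A/\mathfrak{m}A$ is semisimple for every
maximal ideal $\mathfrak{m}$ of $R$}. Azumaya algebras with involution have these
properties, so this contains \cite[Theorem~3.4]{First} in full.

\medskip

Over fields, the octagon is due to Grenier-Boley and Mahmoudi \cite{GBM}, who
built on sequences of Lewis \cite{Lewis} and of Parimala, Sridharan and Suresh
\cite[Appendix]{BP}. Extensions of the form $B\subseteq B\oplus\mu B$ were also
studied in $L$-theory by Hambleton, Taylor and Williams \cite{HTW} and by Ranicki
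\cite{Ranicki}. Over general rings, their exact sequences involve relative and
odd-dimensional $L$-groups as well; we do not use them.

The only earlier proof of the semilocal theorem that we know is First's. He
reduces exactness to finding a Lagrangian in general position, constructs such
Lagrangians over the residue fields according to the types of the involutions,
and lifts them using results on isometry groups from \cite{FirstO}. In the
orthogonal cases the lifting can be obstructed, and the obstructions are computed
by means of reduced norms, discriminants and Brauer classes. This takes up
\cite[\S\S4--7]{First} and rests on the theory developed in
\cite[\S\S1--2]{First}.

\medskip

Our proof asks less of the Lagrangian. At each term of the octagon, a Lagrangian
has a conjugate, and general position means that the two are complementary. We
only arrange that their sum is a direct summand. Their intersection can then be
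split off in a hyperbolic space, which does not change the Witt class. This weaker
goal is never obstructed. In terms of endomorphism rings, it reads as follows
(Theorem~\ref{TH:adapted}).

\begin{quote}
\it Let $E$ be a module-finite $R$-algebra with semisimple fibers at the maximal
ideals, let $*$ be an involution of $E$, and let $\theta$ be an automorphism of
order at most $2$ commuting with $*$. If $E$ has an idempotent $e$ with
$e+e^*=1$, then it has one which also commutes with $e^\theta$.
\end{quote}

To prove this, we choose $e$ so that the images of $eE$ and $e^\theta E$ modulo
the radical of $R$ meet as little as possible. Minimality makes an explicit
linear operator surjective, and Nakayama's Lemma then shows that $eE+e^\theta E$
is a direct summand of $E$. Apart from Nakayama's Lemma, we use only basic facts
about semisimple rings and hermitian forms. No result of \cite{First} or
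\cite{FirstO} is used, and the field case is not assumed.

\medskip

Several ingredients are borrowed. The construction of a preimage from a
Lagrangian in general position (Section~\ref{sec:proof}) is a reformulation of
the one in \cite[Appendix]{BP}, \cite{GBM} and \cite[Theorem~3.6]{First}, and the
plan of improving a Lagrangian modulo the radical is First's. The description of
hyperbolicity by idempotents is due to Bayer-Fluckiger, Shapiro and Tignol
\cite{BST}. Their criterion for a central simple algebra with involution to
become hyperbolic over a quadratic extension is the closest precursor of
Theorem~\ref{TH:adapted} that we know. The identities \eqref{EQ:xy} are familiar
from the theory of pairs of projections \cite{ASS}, and the way we apply
Nakayama's Lemma to a surjective endomorphism goes back to Vasconcelos
\cite{Vas}.

\subsection*{Additional Results}

The same theorem on idempotents shows that Witt-trivial forms are hyperbolic.
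Consequently, an anisotropic form whose class is killed by a map of
\eqref{EQ:octagon} comes from the preceding term up to isometry
(Corollary~\ref{CR:anisotropic}). For Azumaya algebras such that the center of
$B$ is connected, this is \cite[Corollary~7.2]{First}. We do not reprove the
separate result \cite[Theorem~7.1]{First}, which decides the same question for
isotropic forms.

\subsection*{Outline}

Section~\ref{sec:idempotents} contains the theorem on idempotents.
Section~\ref{sec:hermitian} fixes terminology for hermitian forms, and
Section~\ref{sec:octagon} defines the octagon and checks that it is a complex.
Exactness is proved in Section~\ref{sec:proof}. Anisotropic forms are treated in
Section~\ref{sec:anisotropic}, which the main result does not depend on.

\section*{Notation and Conventions}

The letter $R$ always stands for a commutative semilocal ring with
$2\in R^\times$, and $J$ for its Jacobson radical. For an $R$-module $M$, we put
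$\bar M=M/JM$ and write $\bar m$ for the image of $m\in M$. Algebras are
associative and unital. Their involutions and automorphisms are $R$-linear and
are usually written as exponents. Modules over algebras are right modules,
\emph{finite} means finitely generated, and \emph{summand} means direct summand.

We use Nakayama's Lemma in the following form \cite[Corollary~2.5]{AM}: if $I$ is
an ideal of a commutative ring and $M$ is a finite module with $IM=M$, then
$(1-a)M=0$ for some $a\in I$. In particular, a finite $R$-module $M$ with
$\bar M=0$ is zero.

\section{Idempotents in Algebras With Involution}
\label{sec:idempotents}

\subsection{Residually Semisimple Algebras}

Call an $R$-algebra $A$ \emph{residually semisimple} if $A$ is a finite
$R$-module and the ring $\bar A$ is semisimple. Note that
$\bar A=\prod_{\mathfrak m}A/\mathfrak mA$, where $\mathfrak m$ runs over the
maximal ideals of $R$.

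\begin{example}\label{EX:Azumaya}
If $(A,\sigma)$ is an Azumaya $R$-algebra with involution, then $A$ is a finite
projective $R$-module and a separable $R$-algebra. Each $A/\mathfrak mA$ is
separable over the field $R/\mathfrak m$, hence semisimple. Thus, $A$ is
residually semisimple.
\end{example}

\begin{lem}\label{LM:End}
If $A$ is residually semisimple and $P$ is a finite projective $A$-module, then
$\End_A(P)$ is residually semisimple.
\end{lem}

\begin{proof}
We have $\End_A(P)\cong c\,\mathrm{M}_n(A)\,c$ for some idempotent matrix $c$.
This is an $R$-summand of $\mathrm{M}_n(A)$. It is therefore finite, and its
reduction is the semisimple ring $\bar c\,\mathrm{M}_n(\bar A)\,\bar c$.
\end{proof}

\subsection{Hyperbolic Idempotents}

For the rest of this section, $E$ is an $R$-algebra with an involution $*$ and an
automorphism $\theta$ such that $\theta^2=\id$ and $\theta$ commutes with $*$.
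The algebra $\bar E$ inherits this structure.

An idempotent $e\in E$ is \emph{hyperbolic} if $e+e^*=1$. We call it
\emph{adapted} if it is hyperbolic and commutes with $e^\theta$. For adapted $e$,
put $w=ee^\theta$ and $u=e(1-e^\theta)$, so that $e=w+u$. Then
$w^*=(1-e)(1-e^\theta)$ and $u^*=(1-e)e^\theta$, and hence:
\begin{equation}\label{EQ:frame}
\begin{gathered}
w,\ w^*,\ u,\ u^*\ \text{are pairwise orthogonal idempotents with sum $1$,}\\
w^\theta=w,\qquad u^\theta=u^*.
\end{gathered}
\end{equation}
Conversely, if $w$ and $u$ satisfy \eqref{EQ:frame}, then $w+u$ is adapted.

\begin{lem}\label{LM:summand}
Let $e\in E$ be a hyperbolic idempotent such that the right ideal $eE+e^\theta E$
is a summand of $E$. Then $eE=e'E$ for some adapted idempotent $e'$.
\end{lem}

\begin{proof}
For a right ideal $I$, let $I^\perp=\{a\in E: I^*a=0\}$. If $c$ is an idempotent,
then $(cE)^\perp=(1-c^*)E$. Thus, if $I$ is a summand, so is $I^\perp$, and
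$I^{\perp\perp}=I$. Put $L=eE$. Both $L$ and $L^\theta$ are fixed by $\perp$, so
$N:=L\cap L^\theta=(L+L^\theta)^\perp$ is a summand and $N^\perp=L+L^\theta$.

The idempotents generating $N$ are the elements $w\in N$ with $wa=a$ for all
$a\in N$. Choose one. Since $N^\theta=N$, we may replace $w$ with
$\frac12(w+w^\theta)$ and assume $w^\theta=w$. Since $w^*N=0$, we may further
replace $w$ with $w-\frac12ww^*$, which gives $ww^*=w^*w=0$. Then $q:=1-w-w^*$ is
an idempotent fixed by $*$ and $\theta$.

For $a\in L$, we have $w^*a=0$, so $qa=a-wa\in L$. Hence $L=N\oplus qL$, and
likewise for $L^\theta$. Furthermore,
\[
qL\cap qL^\theta\subseteq qE\cap N=0,\qquad
qL+qL^\theta=qN^\perp=q(1-w^*)E=qE.
\]
It follows that $E=wE\oplus w^*E\oplus qL\oplus qL^\theta$. The corresponding
decomposition $1=w+w^*+u+v$ consists of orthogonal idempotents generating these
four right ideals. As $\theta$ fixes $q=u+v$ and exchanges $qL$ with $qL^\theta$,
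we have $v=u^\theta$. Finally, $u^*u=v^*v=0$ because $u\in L$ and
$v\in L^\theta$, so
\[
u^*=u^*q=u^*v=(u^*+v^*)v=qv=v.
\]
Thus \eqref{EQ:frame} holds, and we take $e'=w+u$.
\end{proof}

\begin{lem}\label{LM:lift}
Let $e\in E$ be a hyperbolic idempotent, and let $t$ be an element of
$\bar e\bar E\bar e^*$ or of $\bar e^*\bar E\bar e$ with $t^*=-t$. Then
$\bar e+t$ lifts to a hyperbolic idempotent of $E$.
\end{lem}

\begin{proof}
Lift $t$ to an element $a$ of $eEe^*$ or $e^*Ee$, respectively. Both sets are
stable under $*$. Since $ee^*=e^*e=0$, the element $e+\frac12(a-a^*)$ is a
hyperbolic idempotent, and its image is $\bar e+t$.
\end{proof}

\subsection{Existence of Adapted Idempotents}

The following theorem is the core of the paper.

\begin{thm}\label{TH:adapted}
Suppose that $E$ is residually semisimple and has a hyperbolic idempotent. Then
$E$ has an adapted idempotent. Equivalently, there are $w,u\in E$ satisfying
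\eqref{EQ:frame}.
\end{thm}

\begin{proof}
For a hyperbolic idempotent $e\in E$, let $d(e)$ be the length of the
$\bar E$-module $\bar e\bar E\cap\bar e^\theta\bar E$. Choose $e$ with $d(e)$
minimal.

Since $\bar E$ is semisimple, Lemma~\ref{LM:summand} gives an adapted
$e'\in\bar E$ with $e'\bar E=\bar e\bar E$. The element $t=e'-\bar e$ satisfies
$t^*=-t$ and $t=\bar et$, hence also $t=t\bar e^*$. By Lemma~\ref{LM:lift}, $e'$
lifts to a hyperbolic idempotent of $E$. Replacing $e$ with this lift does not
change $d(e)$, so we may assume that $\bar e$ is adapted. Write $\bar e=w+u$ with
$w,u\in\bar E$ as in \eqref{EQ:frame}. Then $\bar e^\theta=w+u^*$, and $d(e)$ is
the length of $w\bar E$.

Define
\[
Z=\{z\in E: z^*=-z,\ z^\theta=-z\}.
\]
Since $2\in R^\times$, this is an $R$-summand of $E$. In particular, $Z$ is a
finite $R$-module and $Z\cap JE=JZ$.

\Step{1} We claim that
\begin{equation}\label{EQ:vanishing}
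w^*\bar zw=0\quad\text{and}\quad w\bar zw^*=0\qquad\text{for all $z\in Z$.}
\end{equation}
Put $t=w^*\bar zw$. Then $t\in\bar e^*\bar E\bar e$ and $t^*=t^\theta=-t$, so
$\bar e+t$ lifts to a hyperbolic idempotent $e_1\in E$ by Lemma~\ref{LM:lift}.
Every $a$ in $I:=\bar e_1\bar E\cap\bar e_1^\theta\bar E$ satisfies
\[
a=wa+ua+ta=wa+u^*a-ta.
\]
Here $ta\in w^*\bar E$. Comparing components in
$w\bar E\oplus w^*\bar E\oplus u\bar E\oplus u^*\bar E$ gives $ua=u^*a=ta=0$.
Thus $I\subseteq w\bar E$ and $tI=0$. The minimality of $d(e)$ forces
$I=w\bar E$, so $t=tw=0$.

The length of $w\bar E$ is the number of terms in a decomposition of $w$ into
orthogonal primitive idempotents. Applying $*$ to such a decomposition shows that
$d(e^*)=d(e)$. The argument just given therefore applies to $e^*$ as well, with
$w^*,u^*$ in place of $w,u$, and yields $w\bar zw^*=0$.

\Step{2} Put $x=e+e^\theta-1$ and $y=e-e^\theta$. Then $x^*=-x$, $x^\theta=x$ and
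$y\in Z$. The elements $x+y=2e-1$ and $x-y=2e^\theta-1$ both have square $1$, so
\begin{equation}\label{EQ:xy}
x^2+y^2=1,\qquad xy=-yx.
\end{equation}
We claim that the $R$-linear map
\[
\Phi:Z\to Z,\qquad \Phi(z)=z+xzx,
\]
is surjective. Indeed, $\bar x=w-w^*$ and $\bar x^2=w+w^*$, so
\eqref{EQ:vanishing} gives
\[
\bar x\bar z\bar x=w\bar zw+w^*\bar zw^*=\bar x^2\bar z\bar x^2
\qquad(z\in Z).
\]
Hence $\Phi(z-\frac12xzx)=z+\frac12(xzx-x^2zx^2)$ is congruent to $z$ modulo
$JZ$. The claim follows by applying Nakayama's Lemma to $Z/\Phi(Z)$.

\Step{3} Regard $Z$ as an $R[X]$-module, with $X$ acting as $\Phi$. Since $XZ=Z$,
Nakayama's Lemma gives a polynomial $r\in R[X]$ with $\Phi\, r(\Phi)=\id_Z$. By
\eqref{EQ:xy}, we have $\Phi(y^{k})=(1-x^2)y^k=y^{k+2}$ for all odd $k\geq1$.
Evaluating at $y$, we obtain
\[
y=y^3r(y^2).
\]
Therefore $p:=y^2r(y^2)$ is an idempotent with $pE=yE$. It commutes with $x$ and
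$y$ by \eqref{EQ:xy}, and thus with $e=\frac12(1+x+y)$. Consequently, $e+p-ep$ is
an idempotent, and
\[
eE+e^\theta E=eE+yE=eE+pE=(e+p-ep)E
\]
is a summand of $E$. Lemma~\ref{LM:summand} completes the proof.
\end{proof}

\begin{remark}
It matters that the minimum is taken over idempotents of $E$, and not of its
fibers. Let $R=\mathbb Z_{(3)}\cap\mathbb Z_{(5)}$ and
$E=\mathrm M_2(R[\sqrt{-1}])$. Let $*$ exchange the two diagonal entries and let
$\theta$ be complex conjugation. The only hyperbolic idempotents of $E$ are
$\diag(1,0)$ and $\diag(0,1)$, so $w\neq0$ in \eqref{EQ:frame}. On the other
hand, if $\eta$ is a nontrivial idempotent of
$R[\sqrt{-1}]/(5)\cong\mathbb F_5\times\mathbb F_5$, then $\diag(\eta,1-\eta)$ is
an adapted idempotent of $E/5E$ with $w=0$. It does not lift to a hyperbolic
idempotent of $E$. The proof above never has to determine when such a failure
occurs.
\end{remark}

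\section{Hermitian Forms}
\label{sec:hermitian}

Let $(A,\sigma)$ be an $R$-algebra with involution, and let $\veps$ be a central
element of $A$ with $\veps^\sigma\veps=1$. The material in this section is
standard; see \cite[Chapter~I]{Knus}.

\subsection{Hyperbolic Forms and Witt Classes}
\label{subsec:Witt}

An \emph{$\veps$-hermitian form} on a finite projective $A$-module $P$ is a
biadditive map $f:P\times P\to A$ with $f(xa,yb)=a^\sigma f(x,y)b$ and
$f(x,y)=\veps f(y,x)^\sigma$. It is \emph{unimodular} if $x\mapsto f(x,-)$ is a
bijection $P\to\Hom_A(P,A)$; we then write $(P,f)\in\Herm{\veps}{A,\sigma}$.
Orthogonal sums are denoted by $\oplus$.

A submodule $M$ is \emph{totally isotropic} if $f(M,M)=0$. A unimodular form is
\emph{hyperbolic} if $P=M\oplus M'$ with $M$ and $M'$ totally isotropic. In this
case, $f$ identifies $M'$ with the dual of $M$, so $f$ is determined up to
isometry by $M$, and we write $f\cong\Hyp(M)$. Every finite projective module $M$
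occurs, and $\Hyp(M)\oplus\Hyp(N)\cong\Hyp(M\oplus N)$.

The Witt group $W_\veps(A,\sigma)$ consists of the classes $[f]$ of unimodular
forms, where $[f]=[f']$ if $f\oplus h\cong f'\oplus h'$ for some hyperbolic $h$
and $h'$. Since finite projective modules are summands of free ones, $[f]=0$ if
and only if $f\oplus\Hyp(A^n)$ is hyperbolic for all large $n$.

\subsection{Idempotents and Orthogonal Decompositions}

Let $(P,f)\in\Herm{\veps}{A,\sigma}$. The \emph{adjoint involution} $*$ of
$\End_A(P)$ is defined by $f(\vphi x,y)=f(x,\vphi^*y)$.

\begin{lem}\label{LM:adjoint}
With this notation:
\begin{enumerate}[label=(\roman*)]
\item If $f$ is hyperbolic, then $\End_A(P)$ has a hyperbolic idempotent.
\item If $w$ and $w^*$ are orthogonal idempotents of $\End_A(P)$, then $f$ is the
orthogonal sum of a hyperbolic form and the restriction of $f$ to $(1-w-w^*)P$.
\end{enumerate}
\end{lem}

\begin{proof}
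(i) Let $e$ be the projection onto $M$ along $M'$, with $M,M'$ as above. Then
$f(ex,y)=f(ex,(1-e)y)=f(x,(1-e)y)$.

(ii) We have $f(\vphi P,\psi P)=0$ whenever $\vphi^*\psi=0$. Hence $wP$ and
$w^*P$ are totally isotropic, and both are orthogonal to $(1-w-w^*)P$.
\end{proof}

\section{The Octagon}
\label{sec:octagon}

In this section we recall the maps of \cite[\S3.1]{First}, state the main
theorem, and verify that the maps form a complex.

\subsection{The Maps}
\label{subsec:octagon}

Let $(A,\sigma)$ and $\veps$ be as in Section~\ref{sec:hermitian}, and let
$\lambda,\mu\in A^\times$ satisfy
\[
\lambda^\sigma=-\lambda,\qquad \mu^\sigma=-\mu,\qquad \lambda\mu=-\mu\lambda,
\qquad \text{$\lambda^2$ is central in $A$.}
\]
The automorphism $\alpha(a)=\lambda a\lambda^{-1}=\lambda^{-1}a\lambda$ has
square $\id_A$ and commutes with $\sigma$. Its fixed ring is the centralizer $B$
of $\lambda$, and its $(-1)$-eigenspace is $\mu B=B\mu$. Hence
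$A=B\oplus\mu B$ and $\mu^2\in B^\times$.

In order to treat the two indices together, put
\[
\nu_1=1,\quad \nu_2=\mu,\qquad s_1=1,\quad s_2=-1,
\]
so that $\nu_i^\sigma=\alpha(\nu_i)=s_i\nu_i$. Define involutions $\tau_i$ of $B$
and maps $\pi_i:A\to B$ by
\[
b^{\tau_i}=\nu_i^{-1}b^\sigma\nu_i,\qquad \pi_i(b_1+\mu b_2)=b_i
\qquad(b,b_1,b_2\in B).
\]
For $a\in A$ and $b,b'\in B$, we then have
\begin{gather}
\nu_i\pi_i(a)=\tfrac12\big(a+s_i\alpha(a)\big),\label{EQ:component}\\
\pi_i(b^\sigma ab')=b^{\tau_i}\pi_i(a)b',\qquad
\pi_i(a^\sigma)=s_i\pi_i(a)^{\tau_i},\label{EQ:pi}\\
b^\sigma\lambda\nu_i=\lambda\nu_ib^{\tau_i},\qquad
(\lambda\nu_i)^\sigma=-\lambda\nu_i.\label{EQ:rho}
\end{gather}

If $f$ is an $\veps$-hermitian form on $P$ over $(A,\sigma)$, then by
\eqref{EQ:pi}, $\pi_if:=\pi_i\circ f$ is an $s_i\veps$-hermitian form on $P$ over
$(B,\tau_i)$. If $g$ is an $\veps$-hermitian form on $Q$ over $(B,\tau_i)$, then
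by \eqref{EQ:rho}, the formula
\[
(\rho_ig)(x\otimes a,y\otimes a')=a^\sigma\lambda\nu_i\,g(x,y)\,a'
\]
defines a $(-\veps)$-hermitian form on $Q\otimes_BA$ over $(A,\sigma)$. By
Proposition~\ref{PR:complex} below, these constructions, for $\veps$ and for
$-\veps$, induce homomorphisms of Witt groups. They are the maps in
\eqref{EQ:octagon}.

\begin{thm}\label{TH:main}
If $A$ is residually semisimple, then \eqref{EQ:octagon} is exact. In particular,
it is exact when $(A,\sigma)$ is an Azumaya algebra with involution over the
semilocal ring $R$.
\end{thm}

\subsection{The Octagon Is a Complex}

From now on, $\{i,j\}=\{1,2\}$.

\begin{lem}\label{LM:unimodular}
An $\veps$-hermitian form $g$ over $(B,\tau_i)$ is unimodular if and only if
$\rho_ig$ is.
\end{lem}

\begin{proof}
We have $Q\otimes_BA=(Q\otimes1)\oplus(Q\otimes\mu)$. The decomposition
$A=\lambda\nu_iB\oplus\mu\lambda\nu_iB$ identifies
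$\Hom_A(Q\otimes_BA,A)=\Hom_B(Q,A)$ with $\Hom_B(Q,B)^2$. Under this
identification, $(\rho_ig)(x\otimes1+y\otimes\mu,-)$ is the pair
$(g(x,-),-g(y,-))$.
\end{proof}

\begin{prp}\label{PR:complex}
The operations $\pi_i$ and $\rho_i$ induce homomorphisms of Witt groups, and
\eqref{EQ:octagon} is a complex.
\end{prp}

\begin{proof}
Let $(P,f)\in\Herm{\veps}{A,\sigma}$. Define $A$-linear maps
$m,m':P\otimes_BA\to P$ by $m(x\otimes a)=xa$ and $m'(x\otimes a)=x\lambda a$.
Then $(m,m'):P\otimes_BA\to P\oplus P$ is bijective, since it sends
$x\otimes1+y\otimes\mu$ to $(x+y\mu,(x-y\mu)\lambda)$. By \eqref{EQ:component},
$\lambda\nu_i\pi_i(a)=\frac12(\lambda a+s_ia\lambda)$, and therefore
\[
(\rho_i\pi_if)(\xi,\eta)=\tfrac12\big(s_if(m\xi,m'\eta)-f(m'\xi,m\eta)\big).
\]
Thus $\rho_i\pi_if$ is unimodular and hyperbolic. By Lemma~\ref{LM:unimodular},
it follows that $\pi_i$, like $\rho_i$, preserves unimodularity. Both operations
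respect orthogonal sums, and
\begin{equation}\label{EQ:hyperbolic}
\pi_i\Hyp(M)\cong\Hyp(M_B),\qquad \rho_i\Hyp(N)\cong\Hyp(N\otimes_BA),
\end{equation}
where $M_B$ is $M$ regarded as a $B$-module. So they pass to Witt groups.

It remains to see that $\pi_i\rho_jg$ is hyperbolic for
$(Q,g)\in\Herm{\veps}{B,\tau_j}$. On each of $Q\otimes1$ and $Q\otimes\mu$, the
form $\rho_jg$ takes values in $\nu_jB=\ker\pi_i$. These complementary
$B$-submodules are therefore totally isotropic for $\pi_i\rho_jg$.
\end{proof}

\section{Proof of Theorem~\ref{TH:main}}
\label{sec:proof}

Keep the notation of Section~\ref{sec:octagon}, and assume that $A$ is residually
semisimple. We apply Theorem~\ref{TH:adapted} twice, once for the terms involving
$A$ and once for those involving $B$.

\begin{lem}\label{LM:B}
The algebra $B$ is residually semisimple.
\end{lem}

\begin{proof}
Since $B$ is an $R$-summand of $A$, it is finite, and
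$\bar A=\bar B\oplus\bar\mu\bar B$. The radical $N$ of the artinian ring $\bar B$
is nilpotent and stable under conjugation by $\bar\mu$. Hence $N\bar A=\bar AN$
is a nilpotent ideal of $\bar A$, and so $N=0$.
\end{proof}

\subsection{The Kernel of $\pi_i$}

\begin{prp}\label{PR:ker-pi}
Let $(P,f)\in\Herm{\veps}{A,\sigma}$. If $\pi_if$ is hyperbolic, then
$f\cong\rho_jg\oplus h$ for some $(M,g)\in\Herm{-\veps}{B,\tau_j}$ and some
hyperbolic form $h$.
\end{prp}

\begin{proof}
Let $E=\End_B(P)$, with the adjoint involution $*$ of $\pi_if$. Define
\[
\vphi^\theta x=\vphi(x\mu)\mu^{-1}\qquad(\vphi\in E,\ x\in P).
\]
Since $\mu B=B\mu$ and $\mu^2\in B$, this is an automorphism of $E$ with
$\theta^2=\id$. To see that it commutes with $*$, let $f_i=\nu_i\cdot\pi_if$ be
the component of $f$ in $\nu_iB$. Then $f_i(x\mu,y\mu)=\mu^\sigma f_i(x,y)\mu$,
so
\[
\mu^\sigma f_i(\vphi^\theta x,y)\mu=f_i(\vphi(x\mu),y\mu)
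=f_i(x\mu,\vphi^*(y\mu))=\mu^\sigma f_i(x,(\vphi^*)^\theta y)\mu,
\]
as required. The fixed ring of $\theta$ is $\End_A(P)$. On it, $*$ agrees with
the adjoint involution of $f$, because an adjoint for $f$ is also an adjoint for
$\pi_if$.

By Lemmas~\ref{LM:B}, \ref{LM:End} and~\ref{LM:adjoint}(i),
Theorem~\ref{TH:adapted} applies to $E$. Let $w,u\in E$ satisfy \eqref{EQ:frame}.
Then $w$ is $A$-linear, so by Lemma~\ref{LM:adjoint}(ii), $f=f'\oplus h$, where
$h$ is hyperbolic and $f'$ is the restriction of $f$ to $P'=uP\oplus u^*P$.

Put $M=uP$. Then $u^*P=u^\theta P=M\mu^{-1}=M\mu$, so $P'=M\oplus M\mu$. In other
words, the multiplication map $M\otimes_BA\to P'$ is bijective. Since $u^*u=0$,
we have $f(M,M)\subseteq\ker\pi_i=\lambda\nu_jB$. Define $g:M\times M\to B$ by
\[
f(x,y)=\lambda\nu_j\,g(x,y).
\]
By \eqref{EQ:rho}, $g$ is $(-\veps)$-hermitian over $(B,\tau_j)$. The
multiplication map is an isometry from $\rho_jg$ to $f'$, so $g$ is unimodular by
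Lemma~\ref{LM:unimodular}.
\end{proof}

\subsection{The Kernel of $\rho_i$}

\begin{prp}\label{PR:ker-rho}
Let $(Q,g)\in\Herm{\veps}{B,\tau_i}$. If $\rho_ig$ is hyperbolic, then
$g\cong\pi_if\oplus h$ for some $(L,f)\in\Herm{s_i\veps}{A,\sigma}$ and some
hyperbolic form $h$.
\end{prp}

\begin{proof}
Write $V=Q\otimes_BA$, $F=\rho_ig$ and $\gamma=\id_Q\otimes\alpha$. We identify
$Q$ with $Q\otimes1$, the set of fixed points of $\gamma$. We have
\begin{equation}\label{EQ:gamma}
\gamma^2=\id_V,\qquad \gamma(xa)=(\gamma x)\alpha(a),\qquad
F(x,\gamma y)=s_i\alpha(F(\gamma x,y))
\end{equation}
for $x,y\in V$ and $a\in A$. Let $E=\End_A(V)$, with the adjoint involution $*$
of $F$ and the automorphism $\vphi^\theta=\gamma\vphi\gamma$. These commute,
since
\[
F(\gamma\vphi\gamma x,y)=s_i\alpha(F(\vphi\gamma x,\gamma y))
=s_i\alpha(F(\gamma x,\vphi^*\gamma y))=F(x,\gamma\vphi^*\gamma y).
\]
By Lemmas~\ref{LM:End} and~\ref{LM:adjoint}(i) and Theorem~\ref{TH:adapted},
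there are $w,u\in E$ satisfying \eqref{EQ:frame}.

The idempotents $w$ and $w^*$ commute with $\gamma$, so they preserve $Q$. Their
restrictions are adjoint for $g$, because $F=\lambda\nu_ig$ on $Q$. By
Lemma~\ref{LM:adjoint}(ii), $g=g'\oplus h$, where $h$ is hyperbolic and $g'$ is
the restriction of $g$ to $Q'=(u+u^*)Q$.

Put $L=uV$. Then $u^*V=\gamma L$, and $Q'$ is the set of fixed points of $\gamma$
in $(u+u^*)V=L\oplus\gamma L$. Hence $x\mapsto x+\gamma x$ is an isomorphism of
$B$-modules $L\to Q'$. Define
\[
f(x,y)=2\lambda^{-1}F(\gamma x,y)\qquad(x,y\in L).
\]
This is sesquilinear over $(A,\sigma)$, because
$\lambda^{-1}\alpha(a)^\sigma=a^\sigma\lambda^{-1}$. It is $s_i\veps$-hermitian,
because $F$ is $(-\veps)$-hermitian and so, by \eqref{EQ:gamma},
\[
\veps f(y,x)^\sigma=2F(x,\gamma y)\lambda^{-1}
=2s_i\alpha(F(\gamma x,y))\lambda^{-1}=s_if(x,y).
\]
The restriction of $F$ to the orthogonal summand $L\oplus\gamma L$ is unimodular,
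and $L$ and $\gamma L$ are totally isotropic. Thus $F$ identifies $\gamma L$ with
the dual of $L$, which means that $f$ is unimodular. Finally, for $x,y\in L$ and
$c=F(\gamma x,y)$, equations \eqref{EQ:gamma} and \eqref{EQ:component} give
\[
\lambda\nu_i\,g(x+\gamma x,y+\gamma y)=F(x+\gamma x,y+\gamma y)
=c+s_i\alpha(c)=\lambda\nu_i\,\pi_i(f(x,y)).
\]
Therefore $\pi_if\cong g'$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
By Proposition~\ref{PR:complex}, the octagon is a complex. Up to replacing
$\veps$ with $-\veps$, each of its terms is the middle of one of the sequences
\begin{gather*}
W_{-\veps}(B,\tau_j)\xrightarrow{\rho_j}W_\veps(A,\sigma)
\xrightarrow{\pi_i}W_{s_i\veps}(B,\tau_i),\\
W_{s_i\veps}(A,\sigma)\xrightarrow{\pi_i}W_\veps(B,\tau_i)
\xrightarrow{\rho_i}W_{-\veps}(A,\sigma).
\end{gather*}
If $[\pi_if]=0$, then by \ref{subsec:Witt} and \eqref{EQ:hyperbolic}, the form
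$\pi_i(f\oplus\Hyp(A^n))\cong\pi_if\oplus\Hyp(B^{2n})$ is hyperbolic for large
$n$. Proposition~\ref{PR:ker-pi} shows that $[f]=[f\oplus\Hyp(A^n)]$ lies in the
image of $\rho_j$. Similarly, if $[\rho_ig]=0$, then
$\rho_i(g\oplus\Hyp(B^n))\cong\rho_ig\oplus\Hyp(A^n)$ is hyperbolic for large
$n$, and Proposition~\ref{PR:ker-rho} shows that $[g]$ lies in the image of
$\pi_i$. The last assertion of the theorem follows from
Example~\ref{EX:Azumaya}.
\end{proof}

\section{An Application to Anisotropic Forms}
\label{sec:anisotropic}

The following lemma is known for Azumaya algebras with involution, where it is
derived from Witt cancellation \cite[Theorem~2.8(ii)]{First}. It also follows
from Theorem~\ref{TH:adapted}.

\begin{lem}\label{LM:Witt-trivial}
Let $(A,\sigma)$ be any residually semisimple $R$-algebra with involution, and
let $(P,f)\in\Herm{\veps}{A,\sigma}$. If $[f]=0$, then $f$ is hyperbolic.
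\end{lem}

\begin{proof}
Choose a hyperbolic $(H,h)$ such that $F=f\oplus h$ is hyperbolic and the
$R$-length of $\bar H$ is minimal. Apply Theorem~\ref{TH:adapted} to
$\End_A(P\oplus H)$, with $*$ adjoint to $F$ and $\theta$ the conjugation by the
isometry $\gamma=\id_P\oplus(-\id_H)$. The resulting $w$ and $w^*$ preserve $P$
and $H$. Thus $f=f'\oplus h_1$ and $h=h'\oplus h_2$, where $h_1,h_2$ are
hyperbolic and $f',h'$ are the forms induced on $P'=(u+u^*)P$ and $H'=(u+u^*)H$.

The module $L=u(P\oplus H)$ is totally isotropic, and
$P'\oplus H'=L\oplus\gamma L$. Hence $x+\gamma x\mapsto x-\gamma x$, for
$x\in L$, is an isometry from $f'$ to $-h'$. It follows that
$f\oplus(-h_2)\cong h_1\oplus(-h)$ is hyperbolic. By minimality, $H'/JH'=0$. So
$P'\cong H'=0$ and $f=h_1$.
\end{proof}

A unimodular form is \emph{anisotropic} if its module has no nonzero totally
isotropic summand.

\begin{cor}\label{CR:anisotropic}
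In the setting of Theorem~\ref{TH:main}, let $\{i,j\}=\{1,2\}$.
\begin{enumerate}[label=(\roman*)]
\item If $(P,f)\in\Herm{\veps}{A,\sigma}$ is anisotropic and $[\pi_if]=0$, then
$f\cong\rho_jg$ for some $(M,g)\in\Herm{-\veps}{B,\tau_j}$.
\item If $(Q,g)\in\Herm{\veps}{B,\tau_i}$ is anisotropic and $[\rho_ig]=0$, then
$g\cong\pi_if$ for some $(L,f)\in\Herm{s_i\veps}{A,\sigma}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemmas~\ref{LM:B} and~\ref{LM:Witt-trivial}, the form $\pi_if$, respectively
$\rho_ig$, is hyperbolic. Apply Proposition~\ref{PR:ker-pi}, respectively
Proposition~\ref{PR:ker-rho}. The summand $h$ is zero by anisotropy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
M.~F. Atiyah and I.~G. Macdonald.
\newblock {\em Introduction to Commutative Algebra}.
\newblock Addison-Wesley, 1969.

\bibitem{ASS}
J.~Avron, R.~Seiler, and B.~Simon.
\newblock The index of a pair of projections.
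\newblock {\em J. Funct. Anal.}, 120:220--237, 1994.

\bibitem{BFP}
E.~Bayer-Fluckiger, U.~A. First, and R.~Parimala.
\newblock On the Grothendieck--Serre conjecture for classical groups.
\newblock {\em J. Lond. Math. Soc. (2)}, 106, 2022. arXiv:1911.07666.

\bibitem{BP}
E.~Bayer-Fluckiger and R.~Parimala.
\newblock Galois cohomology of the classical groups over fields of cohomological
dimension $\leq2$.
\newblock {\em Invent. Math.}, 122:195--229, 1995.

\bibitem{BST}
E.~Bayer-Fluckiger, D.~B. Shapiro, and J.-P. Tignol.
\newblock Hyperbolic involutions.
\newblock {\em Math. Z.}, 214:461--476, 1993.

\bibitem{FirstO}
U.~A. First.
\newblock On the non-neutral component of outer forms of the orthogonal group.
\newblock {\em J. Pure Appl. Algebra}, 225(1):106477, 2021.

\bibitem{First}
U.~A. First.
\newblock An $8$-periodic exact sequence of Witt groups of Azumaya algebras with
involution.
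\newblock {\em Manuscripta Math.}, 170, 2023. arXiv:1910.03232.

\bibitem{GBM}
N.~Grenier-Boley and M.~G. Mahmoudi.
\newblock Exact sequences of Witt groups.
\newblock {\em Comm. Algebra}, 33:965--986, 2005.

\bibitem{HTW}
I.~Hambleton, L.~Taylor, and B.~Williams.
\newblock An introduction to maps between surgery obstruction groups.
\newblock In {\em Algebraic Topology, Aarhus 1982}, Lecture Notes in Math. 1051,
pages 49--127. Springer, 1984.

\bibitem{Knus}
M.-A. Knus.
\newblock {\em Quadratic and Hermitian Forms over Rings}.
\newblock Grundlehren Math. Wiss. 294. Springer, 1991.

\bibitem{Lewis}
D.~W. Lewis.
\newblock New improved exact sequences of Witt groups.
\newblock {\em J. Algebra}, 74:206--210, 1982.

\bibitem{Ranicki}
A.~Ranicki.
\newblock The $L$-theory of twisted quadratic extensions.
\newblock {\em Canad. J. Math.}, 39:345--364, 1987.

\bibitem{Vas}
W.~V. Vasconcelos.
\newblock On finitely generated flat modules.
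\newblock {\em Trans. Amer. Math. Soc.}, 138:505--512, 1969.

\end{thebibliography}

\end{document}
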